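\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\frac{a}{b}}
\newcommand{\word}{\mathbf{w}}
\newcommand{\un}[1]{\underline{#1}}

\begin{document}

\title{Avoiding fractional powers by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pudwell and Rowland determined the lexicographically least $a/b$-power-free word on the non-negative integers for three infinite families of rationals $a/b$.
For two of the families their proof depends on a symbolic computer calculation.
We prove all three theorems without a computer, by listing the positions at which the word differs from a shift of itself.
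The first two families take a few paragraphs each.
For the third, whose morphism has $37$ nonzero letters, a linear function of the position replaces most of the case analysis.
\end{abstract}

\maketitle

\section{Introduction}

The study of infinite words that avoid repetitions goes back to Thue~\cite{Thue}.
On the alphabet $\Z_{\geq 0}$ such words can be built greedily, and the problem is to describe the result.
Guay-Paquet and Shallit~\cite{GS} solved this problem for squares and overlaps, Rowland and Shallit~\cite{RSh} for $\frac32$-powers, and Rowland and Stipulanti~\cite{RSt} for $\frac54$-powers.

Throughout, $a > b \geq 1$ are relatively prime integers, and
\[
	c = a - b.
\]
An \emph{$\ab$-power of order $m \geq 1$} is a word of length $ma$ with period $mb$.
When $\ab < 2$, this is a word $xyx$ with $|x| = mc$ and $|xy| = mb$.
A word with no such factor, of any order, is \emph{$\ab$-power-free}, and $\word_{a/b}$ denotes the lexicographically least infinite $\ab$-power-free word on $\Z_{\geq 0}$.
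A morphism $\varphi$ is \emph{$k$-uniform} if it sends every letter to a word of length $k$, and $\varphi^\infty(0)$ denotes the limit of the words $\varphi^i(0)$.

The principal result of Pudwell and Rowland~\cite[Theorems~16, 52, and~53]{PR} describes $\word_{a/b}$ by a $k$-uniform morphism for each of the following families.
\[
\def\arraystretch{1.3}
\begin{array}{ccc}
	\text{interval} & \text{condition} & k \\ \hline
	\frac53 \leq \ab < 2 & \gcd(b,2) = 1 & 2a - b \\
	\frac32 < \ab < \frac53 & \gcd(b,5) = 1 & 5a - 4b \\
	\frac97 < \ab < \frac43 & \gcd(b,24) = 1 & 24a - 15b
\end{array}
\]
They treat the first family with tables of factors and a case analysis.
For the other two they use software that enumerates factors with symbolic run lengths, subdividing the interval as needed, and tests these factors for inequality.
Lexicographic minimality is then a separate verification.
We know of no other proofs.

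Here we prove the three theorems in full, with every verification on the page.
Instead of listing the factors of length $ma$, we list the positions where the word disagrees with its shift by $mb$.
If consecutive disagreements are at most $mc$ apart, there is no power of order $m$.
Where they are exactly $mc$ apart, the greedy construction is denied a letter.
One list therefore serves for both power-freeness and minimality.
We do not revisit the sporadic rationals or the other morphisms of~\cite{PR}.

Section~\ref{mismatches} sets up the method.
Section~\ref{first two} treats the first two families, and Section~\ref{third} treats the third.
These sections use no outside results.
In Section~\ref{regularity} we recover the accompanying statement about $k$-regularity.

\section{Mismatches}\label{mismatches}

All the words we consider have the following form.

\begin{notation*}
Let $d \geq 1$ and $k \geq 2$, with $\gcd(b,k) = 1$.
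Let $u$ and $v$ be words on $\{0, \dots, d\}$ with $|u| = k-1$ and $t = |v| < k$, where $v$ is empty or ends with a letter less than $d$.
Let $\varphi(n) = u \, (n+d)$, and let $w$ be the infinite word satisfying $w = v \, \varphi(w)$.
We number the positions of $w$ from $1-t$, so that $\varphi(w)$ occupies the positive positions.
Thus
\begin{equation}\label{recurrence}
	w(ki) = w(i-t) + d \qquad \text{for all $i \geq 1$}.
\end{equation}
\end{notation*}

Call a letter $n$ \emph{forbidden} at position $j$ if replacing $w(j)$ with $n$ produces an $\ab$-power ending at $j$.
The first lemma isolates two standard inductions, used for squares in~\cite{GS} and for fractional powers in~\cite{PR}.

\begin{lemma}\label{reduction}
We have $w = \word_{a/b}$ provided that
\begin{enumerate}
\item[(i)] the order of every $\ab$-power in $w$ is divisible by $k$, and
\item[(ii)] at each position $j$, every letter $n < \min(w(j), d)$ is forbidden.
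\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $w$ contains an $\ab$-power, and let $km$ be the least order of one.
Then $w(j) = w(j + kmb)$ for $kmc$ consecutive positions $j$, among which are $mc$ consecutive multiples $ki$ of $k$.
These multiples are positive: we have $t < k$, and if position $0$ exists then $w(0) < d \leq w(kmb)$.
By~\eqref{recurrence}, $w(i-t) = w(i-t+mb)$ for $mc$ consecutive values of $i$.
This gives a power of order $m < km$, a contradiction.
So $w$ is $\ab$-power-free.

For minimality, we show by induction on $j$ that every $n < w(j)$ is forbidden at $j$.
By~(ii) we may assume $n \geq d$.
Then $w(j) > d$, so $j = ki$ with $i \geq 1$, and $n - d < w(i-t)$.
Take the prefix of $w$ ending at $i - t < j$ and change its last letter to $n-d$.
By induction the resulting word $z$ ends with an $\ab$-power, and hence so does $v \, \varphi(z)$.
This last word is the prefix of $w$ ending at $j$, with its last letter changed to $n$.
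\end{proof}

Rowland and Shallit~\cite{RSh} rule out $\frac32$-powers by exhibiting, in each factor, a position where the period fails.
We record all such positions at once.

\begin{definition*}
The set of \emph{mismatches of order $m$} is
\[
	M_m = \{ j > mb - t : w(j) \neq w(j - mb) \}.
\]
The \emph{gaps} of a set of integers are the differences between its consecutive elements.
\end{definition*}

\begin{lemma}\label{gaps}
Let $j \geq ma - t$, so that a factor of length $ma$ ends at position $j$.
\begin{enumerate}
\item[(a)] If $M_m$ meets the interval $(j - mc, j]$, this factor is not an $\ab$-power.
\item[(b)] If $M_m$ does not meet $(j - mc, j)$, the letter $w(j - mb)$ is forbidden at $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word of length $ma$ has period $mb$ exactly when each of its last $mc$ letters equals the letter $mb$ places earlier.
\end{proof}

Let $S \subseteq \Z$ be the $k$-periodic set whose positive elements are the positive positions of nonzero letters in $w$.
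Let $\Delta_m$ be the symmetric difference of $S$ and $S + mb$.
If $v$ is empty, then on the range $j > mb$ the set $M_m$ contains $\Delta_m$, and it equals $\Delta_m$ when $S$ and $S + mb$ are disjoint.

We display a $k$-periodic set by listing its elements from $0$ to $k$ in increasing order.
In a list for order $m$, we underline the elements of $S$ in $(0,k]$ that follow a gap of exactly $mc$.
These are the positions at which we apply Lemma~\ref{gaps}(b).

\section{The intervals $\frac53 \leq \ab < 2$ and $\frac32 < \ab < \frac53$}\label{first two}

In this section $v$ is empty and $d = 1$.
Condition~(ii) then asks that $0$ be forbidden at every nonzero letter.
The smallest member of the first family is
\[
	\word_{5/3} = 0000101 \, 0000101 \, 0000101 \, 0000101 \, 0000102 \cdots.
\]

\begin{theorem}[{\cite[Theorem~16]{PR}}]\label{first family}
If $\frac53 \leq \ab < 2$ and $b$ is odd, then $\word_{a/b} = \varphi^\infty(0)$ for the $(2a-b)$-uniform morphism
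\[
	\varphi(n) = 0^{a-1} \, 1 \, 0^{a-b-1} \, (n+1).
\]
\end{theorem}

\begin{proof}
Write $b = c + e$, so that $0 < e \leq c/2$ and $k = 3c+e$.
We have $\gcd(b,k) = \gcd(b,2a) = 1$ and $S = \{0, 2c+e\} + k\Z$.
For $m = 1, 2$ the sets $S$ and $S+mb$ are disjoint, as we see by merging them:
\begin{align*}
	\Delta_1 &: \quad 0,\ e,\ c+e,\ \un{2c+e},\ \un{3c+e}; \\
	\Delta_2 &: \quad 0,\ c+2e,\ 2c+e,\ 2c+2e,\ 3c+e.
\end{align*}
The gaps are at most $c$ and $2c$ respectively, so there are no powers of order $1$ or $2$.
(Only the gaps of the second list are needed, so we have not underlined it.)
Both classes of $S$ are underlined in the first list, and the first nonzero letter is at position $a$, so (ii) holds.

Now let $m \geq 3$ and $k \nmid m$.
If $S$ and $S+mb$ are disjoint, then $\Delta_m$ contains $S$, whose gaps are $c$ and $2c+e$.
Otherwise $mb \equiv \pm c \pmod k$, and $\Delta_m$ is a translate of $\{0, 2c\} + k\Z$, whose gaps are $2c$ and $c+e$.
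All these gaps are less than $mc$, so (i) holds.
\end{proof}

The second family is handled in the same way.

\begin{theorem}[{\cite[Theorem~52]{PR}}]\label{second family}
If $\frac32 < \ab < \frac53$ and $5 \nmid b$, then $\word_{a/b} = \varphi^\infty(0)$ for the $(5a-4b)$-uniform morphism
\[
	\varphi(n) = 0^{a-1} \, 1 \, 0^{a-b-1} \, 1 \, 0^{2a-2b-1} \, 1 \, 0^{a-b-1} \, (n+1).
\]
\end{theorem}

\begin{proof}
Write $b = 2c - e$, so that $0 < e < c/2$ and $k = 7c - e$.
We have $\gcd(b,k) = \gcd(b,5a) = 1$ and $S = \{0, 3c-e, 4c-e, 6c-e\} + k\Z$.
Again $S$ and $S+mb$ are disjoint for $m = 1, 2$:
\begin{align*}
	\Delta_1 &: \ 0,\ c-e,\ 2c-e,\ \un{3c-e},\ \un{4c-e},\ 5c-2e,\ 6c-2e,\ 6c-e,\ \un{7c-e}; \\
	\Delta_2 &: \ 0,\ c-2e,\ 3c-2e,\ 3c-e,\ 4c-2e,\ 4c-e,\ \un{6c-e},\ 7c-3e,\ 7c-e.
\end{align*}
The gaps are at most $c$ and $2c$ respectively, which excludes orders $1$ and $2$.
Each class of $S$ is underlined once.
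Since $3c - e = a$ and $6c - e > 2a$, condition (ii) holds.

Now let $m \geq 3$ and $k \nmid m$.
If $S$ and $S+mb$ are disjoint, then $\Delta_m$ contains $S$, whose gaps are less than $3c$.
Otherwise, since $S$ is a translate of $\{0, c, 3c, 4c\} + k\Z$, we have $mb \equiv \pm rc \pmod k$ with $1 \leq r \leq 4$.
Then $\Delta_m$ is a translate of one of the following sets.
\[
\begin{array}{c|l|c}
	r & \text{residues modulo $k$} & \text{largest gap} \\ \hline
	1 & 0,\ 2c,\ 3c,\ 5c & 2c \\
	2 & 0,\ c,\ 2c,\ 4c,\ 5c,\ 6c & 2c \\
	3 & 0,\ e,\ c,\ 6c & 5c \\
	4 & 0,\ e,\ c,\ c+e,\ 3c,\ 5c & 2c
\end{array}
\]
A gap larger than $mc$ therefore requires $m \in \{3,4\}$ and $mb \equiv 3c$ or $4c - e \pmod k$.
This is impossible, since $4c < 3b < k$ and $|4b - k| = |c - 3e| < c$.
So (i) holds.
\end{proof}

\section{The interval $\frac97 < \ab < \frac43$}\label{third}

In this interval we write $b = 3c + e$, so that $e = 4b - 3a$ and $0 < e < c/2$.
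The morphism is assembled from eight blocks of the form $0^{l-1} \, 1$, named in increasing order of their length $l$.
\[
\begin{array}{c|cccccccc}
	\text{block} & A & B & C & D & E & F & G & H \\ \hline
	l & e & c-e & c & c+e & 2c-e & 2c & 2c+e & 3c
\end{array}
\]
We use the same names for gaps of these lengths.

\begin{theorem}[{\cite[Theorem~53]{PR}}]\label{third family}
If $\frac97 < \ab < \frac43$ and $\gcd(b,24) = 1$, then
\[
	\word_{a/b} = v \, \varphi(v) \, \varphi^2(v) \cdots,
\]
where $v = 0^{a-1} \, 1 \, CC$ and $\varphi$ is the $(24a-15b)$-uniform morphism
\begin{align*}
	\varphi(n) = {} & CFGFCDB \; GFCDDE \; DBCDHD \; CAEFCD \\
	& HDBCD \; 0^{2c-1} \, 2 \; CDHDC \; 0^{c-1} \, (n+2).
\end{align*}
\end{theorem}

In~\cite{PR} this word is written as $\tau(\varphi^\infty(0'))$, where $0'$ is a marked first letter that generates $v$ and the coding $\tau$ removes the mark.

We apply Lemma~\ref{reduction} with $d = 2$ and $t = 6c+e$, noting that $\gcd(b,k) = \gcd(b,24a) = 1$.
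Abbreviate $pc + qe$ to $p_q$, so that $b = 3_1$ and $k = 51_9$.
Table~\ref{support} lists one period of $S$.
The letter at a positive element of $S$ is $2$ in the class of $43_7$, at least $2$ in the class of $51_9$, and $1$ otherwise.
The prefix $v$ covers four elements of $S$, namely $-b, -2c, -c, 0$.
It follows the periodic pattern except that $w(-b) = 0$ and $w(0) = 1$.

\begin{table}[ht]
\[
\begin{array}{l|cccccccccc}
	\text{gap} & C & F & G & F & C & D & B & G & F & C \\
	\text{position} & 1_0 & 3_0 & 5_1 & 7_1 & 8_1 & 9_2 & 10_1 & 12_2 & 14_2 & 15_2 \\
	\text{phase} & 3 & 9 & -2 & 4 & 7 & -7 & 13 & 2 & 8 & 11 \\ \hline
	\text{gap} & D & D & E & D & B & C & D & H & D \\
	\text{position} & 16_3 & 17_4 & 19_3 & 20_4 & 21_3 & 22_3 & 23_4 & 26_4 & 27_5 \\
	\text{phase} & -3 & -17 & 6 & -8 & 12 & 15 & 1 & 10 & -4 \\ \hline
	\text{gap} & C & A & E & F & C & D & H & D & B \\
	\text{position} & 28_5 & 28_6 & 30_5 & 32_5 & 33_5 & 34_6 & 37_6 & 38_7 & 39_6 \\
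	\text{phase} & -1 & -18 & 5 & 11 & 14 & 0 & 9 & -5 & 15 \\ \hline
	\text{gap} & C & D & F & C & D & H & D & C & C \\
	\text{position} & 40_6 & 41_7 & 43_7 & 44_7 & 45_8 & 48_8 & 49_9 & 50_9 & 51_9 \\
	\text{phase} & 18 & 4 & 10 & 13 & -1 & 8 & -6 & -3 & 0
\end{array}
\]
\caption{The elements $p_q$ of $S$ in $(0,k]$, each with the gap preceding it and its phase $3p - 17q$.}
\label{support}
\end{table}

\subsection{Orders $1$ and $2$, and minimality}

We merge $S$ with $S + 3_1$ and with $S + 6_2$, ignoring for the moment the two exceptional letters of $v$.
The inequalities $0 < 2e < c$ show that both lists below are strictly increasing, so one pair of lists serves for the whole interval.

The sets $S$ and $S + 3_1$ share the classes $43_7$ and $51_9$.
There a letter at least $2$ is compared with $1$, so both are mismatches.
Hence $M_1$ is given by
\begin{align*}
	& 0_0, \un{1_0}, 1_1, 2_1, 3_0, 3_1, 4_1, \un{5_1}, 6_1, \un{7_1}, \un{8_1}, 8_2, \un{9_2}, 10_1, 10_2, 11_2, \un{12_2}, \\
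	& 12_3, 13_2, \un{14_2}, \un{15_2}, 15_3, \un{16_3}, 17_3, 17_4, 18_3, \un{19_3}, 19_4, \un{20_4}, 20_5, 21_3, \\
	& \un{22_3}, 22_4, \un{23_4}, 23_5, 24_4, 25_4, \un{26_4}, 26_5, \un{27_5}, \un{28_5}, 28_6, 29_5, \un{30_5}, 30_6, \\
	& 31_6, 31_7, 32_5, \un{33_5}, 33_6, \un{34_6}, 35_6, 36_6, \un{37_6}, 37_7, \un{38_7}, 39_6, \un{40_6}, 40_7, \\
	& \un{41_7}, 41_8, 42_7, \un{43_7}, \un{44_7}, 44_8, \un{45_8}, 46_8, 47_8, \un{48_8}, 48_9, \un{49_9}, \un{50_9}, \un{51_9}.
\end{align*}
The sets $S$ and $S + 6_2$ share the class $49_9$, where $1$ is compared with $2$, and the classes $9_2, 16_3, 20_4, 27_5, 28_5, 38_7, 45_8, 50_9$, where both letters are $1$.
Deleting these last eight from the union gives $M_2$:
\begin{align*}
	& 0_0, 0_1, 1_0, \un{3_0}, 3_1, 4_2, 5_1, 5_2, 6_2, 7_1, 7_2, 8_1, \un{10_1}, 11_3, 12_2, 13_3, \\
	& 14_2, 14_3, 15_2, 15_4, \un{17_4}, 18_4, 19_3, \un{21_3}, 21_4, 22_3, 22_5, 23_4, 23_6, 25_5, \\
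	& 26_4, 26_6, \un{28_6}, 29_6, 30_5, \un{32_5}, 32_6, 33_5, 33_7, 34_6, 34_7, 34_8, 36_7, 37_6, \\
	& \un{39_6}, 39_7, 40_6, 40_8, 41_7, \un{43_7}, 43_8, 44_7, 44_9, 46_8, 47_9, 48_8, 49_9, \un{51_9}.
\end{align*}

Since $2b > t$, the exceptional letters enter these comparisons only through pairs among
\[
	w(-b) = 0, \quad w(0) = 1, \quad w(b) = 0, \quad w(2b) = 0.
\]
Their only effect is to remove the single position $b = 3_1$ from $M_2$, leaving a gap of $c + 2e < 2c$.
So the gaps are at most $c$ in the first list and at most $2c$ in the second, and $w$ has no power of order $1$ or $2$.

Every nonzero letter has position $j \geq -2c = a - t$.
If its class is underlined in the first list, then $w(j-b)$ is forbidden at $j$.
This forbidden letter is $0$ when $w(j) = 1$, and it is $1$ when $w(j) \geq 2$.
It remains to forbid $0$ at the letters $w(j) \geq 2$ and in the seven other classes
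\[
	3_0,\ 10_1,\ 17_4,\ 21_3,\ 28_6,\ 32_5,\ 39_6.
\]
All of these positions are underlined in the second list, and they satisfy $j \geq 3c > 2a - t$ and $w(j - 2b) = 0$.
This proves (ii).

\subsection{Phases}

To prove (i), suppose that $w$ contains a power $xyx$ of order $m \geq 3$ with $k \nmid m$.
Let $X$ and $X + mb$ be the intervals of $mc$ positions occupied by the two copies of $x$.
The second consists of positive positions, because $3b > t$.
As the gaps of $S$ are at most $3c$, the word $x$ does not contain $0^{3c}$.

Give each element of $S$ the coordinates $(p,q)$ in Table~\ref{support}, extended by adding multiples of $(51,9)$, and call $3p - 17q$ its \emph{phase}.
The phase is $k$-periodic and lies in $[-18, 18]$.
Since $\gcd(c,e) = 1$, the coordinates of two elements of $S$ at distance $mb$ differ by $(3m + \lambda e, m - \lambda c)$ for some integer $\lambda$.
Their phases then differ by
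\[
	\delta = \lambda (17c + 3e) - 8m.
\]
We have $c \geq 4$, since $c > 2e$ and the case $(c,e) = (3,1)$ gives $b = 10$, which is excluded.
So $17c + 3e \geq 71$, and
\begin{equation}\label{jump}
	\delta \leq -8m \qquad \text{or} \qquad \delta \geq 71 - 8m.
\end{equation}

We first dispose of the case where $X$ begins at or before $-2c$.
Since $x$ does not contain $0^{3c}$, the interval $X$ then begins after $-5c$ and contains $-2c$, whose phase is $-6$.
If $m \leq 5$, then by~\eqref{jump} the phase of $-2c + mb$ lies outside $[-18,18]$, which is impossible.
If $m \geq 6$, then $X$ contains $-2c, -c, 0, c$.
The gaps $CCC$ occur only once per period, so $k \mid mb$, contrary to assumption.

Hence $X$ begins after $-2c$, and in both intervals the nonzero letters lie exactly at the elements of $S$.

\subsection{Orders $3$ through $7$}

The two copies of $x$ have the same sequence of gaps, and each gap determines the change of phase across it.
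So $\delta$ is the same for all corresponding pairs of nonzero letters.
It follows that one of $X$ and $X + mb$ contains no element of $S$ with phase greater than $18 - |\delta|$.

If $3 \leq m \leq 6$, then $|\delta| \geq 23$ by~\eqref{jump}, so this interval avoids all elements with phase at least $-4$.
These are obtained from $S$ by deleting the classes $9_2, 17_4, 20_4, 28_6, 38_7, 49_9$.
Their gaps are still at most $3c$, a contradiction.

If $m = 7$, then $|\delta| \geq 15$, so the interval avoids all elements with phase at least $4$.
These include the classes of
\[
	3_0,\ 8_1,\ 14_2,\ 19_3,\ 22_3,\ 26_4,\ 32_5,\ 37_6,\ 43_7,\ 48_8,\ 54_9 = 3_0 + k,
\]
whose gaps are less than $7c$.
This is again a contradiction.

\subsection{Orders $8$ and larger}

Here we show that $x$ is long enough to determine its position modulo $k$, with one exception.
This is the synchronization idea behind the locating lengths of~\cite{PR}; see also Cassaigne~\cite{Cassaigne}.

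Any four consecutive gaps of $S$ sum to at most $7c + e$, so $X$ contains at least four elements of $S$.
Since $k \nmid mb$, the three gaps between four consecutive such elements form a triple that occurs more than once per period.
By Table~\ref{support}, the repeated triples are
\[
	GFC, \quad DBC, \quad FCD, \quad BCD, \quad CDH, \quad DHD, \quad HDC.
\]
Call an element of $S$ a \emph{center} if it is preceded by the gap $C$ and followed by the gap $D$.
There are six centers per period, each carrying the letter $1$.
\[
\begin{array}{c|r|l}
	\text{center} & \text{preceding gaps} & \text{following gaps} \\ \hline
	8_1 & FGFC & DB \\
	15_2 & BGFC & DD \\
	22_3 & EDBC & DHDCA \\
	33_5 & EFC & DHDB \\
	40_6 & HDBC & DF \\
	44_7 & C & DHDCC
\end{array}
\]
Each of the first six triples has a center at the same place in all its occurrences, possibly at an end.
The triple $HDC$ always begins one gap $D$ after a center.
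So there are centers $s$ and $s + mb$, in different classes, such that $w(j) = w(j+mb)$ throughout an interval containing both $X$ and $s$.

Let $s - L$ and $s + R$ be the nearest positions on either side of $s$ at which this equality fails.
Then $mc < L + R$.
To bound $L$ or $R$, read outward from the two centers, adding the gaps they share and then the smaller of the first two gaps that differ.
If one of the centers is $44_7$ then $L = c$, since it is the only center whose preceding nonzero letter is $2$.
We obtain the following bounds.
\[
\begin{array}{l|c|c}
	\text{pair of centers} & L \leq & R \leq \\ \hline
	\{8_1, 15_2\} & 6c & 2c \\
	\text{any other pair containing $8_1$, $15_2$, or $40_6$} & 5c - e & 3c + e \\
	\text{$\{22_3, 33_5\}$ or $\{33_5, 44_7\}$} & 2c - e & 6c + e \\
	\{22_3, 44_7\} & c & 6c + 3e
\end{array}
\]
In the first three rows $L + R \leq 8c$, which contradicts $m \geq 8$.
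In the last row $L + R < 9c$, so $m = 8$.
But the two centers have phases $15$ and $13$, whereas~\eqref{jump} requires $|\delta| \geq 7$.
This establishes (i) and completes the proof of Theorem~\ref{third family}. \qed

\section{Power-free morphisms and $k$-regularity}\label{regularity}

The three proofs of (i) apply unchanged to $v \, \varphi(z)$ for any infinite word $z$ on $\Z_{\geq 0}$.
Sampling at multiples of $k$, as in Lemma~\ref{reduction}, turns a power of order $km$ in $\varphi(z)$ into a power of order $m$ in $z$.
So each of the three morphisms preserves $\ab$-power-freeness, as was also shown in~\cite{PR}.

The theorems of~\cite{PR} end with a statement about regularity in the sense of Allouche and Shallit~\cite{AS}.
An integer sequence $W(i)_{i \geq 0}$ is \emph{$k$-regular} if the subsequences $W(k^h i + r)_{i \geq 0}$, for $h \geq 0$ and $0 \leq r < k^h$, lie in a finitely generated $\Z$-module.
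One writes $\rho(\ab) = k$ if $\word_{a/b}$ is $k$-regular and is not $l$-regular for any $l \geq 2$ multiplicatively independent of $k$.
Like Pudwell and Rowland, we use a theorem of Bell~\cite{Bell}: an integer sequence that is both $k$-regular and $l$-regular, for multiplicatively independent $k, l \geq 2$, satisfies a linear recurrence with constant coefficients.

\begin{corollary}
In Theorems~\ref{first family}, \ref{second family}, and~\ref{third family}, the value of $\rho(\ab)$ is $2a-b$, $5a-4b$, and $24a-15b$, respectively.
\end{corollary}

\begin{proof}
Let $W(i) = w(i + 1 - t)$ for $i \geq 0$, and set $W(-1) = 0$.
For $-1 \leq r < k$, the sequence $W(ki + r)$ agrees for all $i \geq 1$ with a constant, with $W(i) + d$, or with $W(i-1) + d$.
Therefore the module generated by $W(i)$, $W(i-1)$, $(1,1,1,\dots)$, and $(1,0,0,\dots)$ is closed under the substitutions $i \mapsto ki + r$ for $0 \leq r < k$.
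So $W$ is $k$-regular.

By~\eqref{recurrence}, $W$ is unbounded, and by induction on $h$ any two letters greater than $hd$ are at least $k^h$ positions apart.
A linear recurrence would express $W(i)$, for large $i$, as a fixed rational combination of $W(i+1), \dots, W(i+N)$.
Choose $h$ with $k^h > N$.
Whenever $W(i) > hd$, these $N$ terms are at most $hd$, so $W$ would be bounded.
Hence $W$ satisfies no linear recurrence, and Bell's theorem completes the proof.
\end{proof}

\end{document}
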